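\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\erfc}{erfc}

\title{Convergence of Dirichlet-Neumann Waveform Relaxation\\ in Multiple Subdomains by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the superlinear estimate of Gander, Kwok and Mandal for Dirichlet-Neumann Waveform Relaxation applied to the heat equation on multiple subdomains of unequal sizes. The constant is the same as theirs. For the relaxation parameter $1/2$, the new interface error is the boundary value of a solution with zero flux, obtained by reflecting one subdomain onto its neighbor. The estimate then follows from the maximum principle and one scalar recursion. No iteration matrix is formed and no convolution kernel is computed. The same reflection reduces finite step convergence for the wave equation, in one and two dimensions, to the finite speed of propagation.
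\end{abstract}

\noindent\textbf{Key words.} Dirichlet-Neumann, Waveform Relaxation, Reflection, Maximum principle, Heat equation, Wave equation.

\section{Introduction}

Dirichlet-Neumann Waveform Relaxation (DNWR) solves an evolution problem by iterating on non-overlapping subdomains, each over a whole time window. It was introduced for two subdomains in \cite{Mandal,GKM1,GKM3}, as a time-dependent form of the Dirichlet-Neumann method \cite{BjWid}. Gander, Kwok and Mandal \cite{GKM} extended it to multiple subdomains. For the relaxation parameter $\theta=1/2$ they obtained a superlinear $L^\infty$ estimate for the heat equation, and convergence in finitely many steps for the wave equation. The purpose of this paper is to give simpler proofs of these results.

The proof for the heat equation in \cite{GKM} computes the full iteration matrix in Laplace space, and bounds the inverse transform of each type of entry in $L^1$. It imports from the two-subdomain theory \cite{Mandal,GKM1} the fact that the inverse transform of $\sinh((a-b)\sqrt s)/(\cosh(a\sqrt s)\sinh(b\sqrt s))$ has constant sign. A further comparison of kernels produces the factor $\erfc$. The journal version \cite{BIT}, which we know only from its abstract, also rests on kernel estimates. Sana and Mandal \cite{SM} organize the bounds on the entries more economically and extend them to fractional diffusion, but retain the matrix and the imported kernel bound. The matrix is also the basis of the recent analysis of delayed wave equations in \cite{MT}. The weighted Fourier method of \cite{BGKL} gives $L^2$ estimates for two subdomains, again using the sign of that kernel.

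Our argument works with the subdomain solutions themselves. Adding one of them to the mirror image of its neighbor gives a solution with zero flux at the interface, whose value there is twice the new error. We bound this function at distance $h_{\min}$ from the interface, and an explicit comparison function carries the bound back to the interface. A two-line inequality, \eqref{absorb} below, takes the place of the imported kernel bound. The Laplace transform serves only to pass from one interface to the next.

Several ingredients have precedents. Reflection is the classical reason why $\theta=1/2$ is exact for two symmetric subdomains; see \cite{CG} for a recent use of such symmetries. Here it is applied locally, to subdomains of different sizes. Linear and $\erfc$ comparison functions are standard for overlapping Schwarz waveform relaxation \cite{GanStu,GZ}, as is the finite speed of propagation \cite{GHN}. The maximum principle underlies the positivity lemma of \cite{GKM1}, of which Lemma~\ref{Ratio} below is a variant. The flux relation \eqref{flux} appears in \cite{GKM}, whose rescaling by $\cosh(h_{\min}\sqrt{s/\nu})$ corresponds to our evaluation at distance $h_{\min}$. The factorization \eqref{factor} appears in \cite[Section 4]{SM}.

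By linearity we study only the errors. Our model problems are therefore the heat equation
\begin{equation}\label{heat}
\partial_t u=\nu\,\partial_{xx}u,\qquad u(x,0)=0,
\end{equation}
and the wave equation
\begin{equation}\label{wave}
\partial_{tt}u=c^2\partial_{xx}u,\qquad u(x,0)=\partial_tu(x,0)=0,
\end{equation}
for $0<x<L$ and $0<t<T$, with constants $\nu,c>0$ and $u=0$ at $x=0,L$.

Sections~\ref{S2} and~\ref{S3} recall the algorithm and state the results for \eqref{heat} and \eqref{wave}. Section~\ref{S4} contains the reflection and the elementary estimates we need, and Section~\ref{S5} the proofs of the theorems. The two-dimensional wave equation is treated in Section~\ref{S6}.

\section{DNWR for the heat equation}\label{S2}

\subsection{The algorithm}

Let $m\ge1$ and $0=x_0<x_1<\dots<x_{2m+1}=L$. Set $\Omega_i=(x_{i-1},x_i)$ and $h_i=x_i-x_{i-1}$, and write
\[
h:=h_{\min}=\min_i h_i,\qquad h_{\max}=\max_i h_i,\qquad p:=m+1 .
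\]
Thus $\Omega_p$ is the middle subdomain. We usually suppress the time variable, so that $u(x)$ stands for the function $u(x,\cdot)$.

The iteration starts from errors $g_1^0,\dots,g_{2m}^0\in L^\infty(0,T)$ on the interfaces, and $g_0^k=g_{2m+1}^k=0$ for all $k$. At step $k\ge1$, the functions $u_i^k$ solve \eqref{heat} in $\Omega_i$. They are computed from the middle outwards, with the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
u_p^k(x_{p-1})&=g_{p-1}^{k-1}, & u_p^k(x_p)&=g_p^{k-1},\\
u_i^k(x_{i-1})&=g_{i-1}^{k-1}, & \partial_xu_i^k(x_i)&=\partial_xu_{i+1}^k(x_i), &&i<p,\\
\partial_xu_i^k(x_{i-1})&=\partial_xu_{i-1}^k(x_{i-1}),\quad & u_i^k(x_i)&=g_i^{k-1}, &&i>p.
\end{aligned}
\end{equation}
The new interface errors are
\begin{equation}\label{update}
g_i^k=(1-\theta)g_i^{k-1}+\theta
\begin{cases}
u_i^k(x_i), & 1\le i\le m,\\
u_{i+1}^k(x_i), & m+1\le i\le 2m.
\end{cases}
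\end{equation}

\subsection{Convergence result}

The following is the main theorem of \cite{GKM}. We prove it in Section~\ref{S51}.

\begin{theorem}[Superlinear convergence]\label{Theat}
Let $\theta=1/2$, $T>0$ and
\[
K:=2m-3+\frac{2h_{\max}}{h_{m+1}} .
\]
For the heat equation, the iteration \eqref{bc}--\eqref{update} satisfies, for every $k\ge0$,
\[
\max_{1\le i\le2m}\|g_i^k\|_{L^\infty(0,T)}\le
K^k\erfc\Big(\frac{kh_{\min}}{2\sqrt{\nu T}}\Big)\max_{1\le i\le2m}\|g_i^0\|_{L^\infty(0,T)} .
\]
\end{theorem}

The convergence is superlinear because $\erfc(x)\le e^{-x^2}$ for $x\ge0$.

\section{DNWR for the wave equation}\label{S3}

For the wave equation the algorithm is again \eqref{bc}--\eqref{update}, with each $u_i^k$ now solving \eqref{wave}. The next result is also due to \cite{GKM}. We prove it in Section~\ref{S52}.

\begin{theorem}[Finite step convergence]\label{Twave}
Let $\theta=1/2$ and $T\le kh_{\min}/c$. Then all $g_i^k$ and all $u_i^{k+1}$ vanish for $0<t<T$. The algorithm therefore converges in at most $k+1$ iterations.
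\end{theorem}

\section{Auxiliary results}\label{S4}

It suffices to treat smooth data. Indeed, extend $g_i^0$ by zero outside $(0,T)$, and convolve it with a function $\rho_\varepsilon\in C_c^\infty(0,\varepsilon)$, where $\rho_\varepsilon\ge0$ and $\int\rho_\varepsilon=1$. This does not increase its supremum norm. The subproblems are linear, causal and invariant under time shifts, so the resulting iterates are $g_i^k*\rho_\varepsilon$. (For rough data the fluxes in \eqref{bc} are understood as distributions in $t$.) The conclusions of our theorems pass to the limit $\varepsilon\to0$.

From now on, all data and solutions are therefore smooth up to the boundary, defined for $t\in\mathbb R$, and zero for $t\le0$. For the heat equation they are also bounded, together with each of their derivatives. We write
\[
\|f\|_t:=\sup_{0\le\tau\le t}|f(\tau)|,\qquad
E(\lambda,t):=\erfc\Big(\frac{\lambda}{2\sqrt{\nu t}}\Big).
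\]
The function $E$ is positive and solves the heat equation in $(\lambda,t)$. It is nondecreasing in $t$ for $\lambda\ge0$, and $E(0,t)=1$.

\begin{lemma}[Reflection]\label{Fold}
Let $\theta=1/2$, $k\ge1$ and $1\le i\le2m$. The function
\[
v_i^k(\xi):=u_i^k(x_i-\xi)+u_{i+1}^k(x_i+\xi),\qquad 0\le\xi\le h,
\]
solves the same differential equation as the $u_i^k$, and
\[
\partial_\xi v_i^k(0)=0,\qquad v_i^k(0)=2g_i^k .
\]
\end{lemma}

\begin{proof}
The equation is invariant under translations and reflections in $x$. By \eqref{bc}, the derivatives of $u_i^k$ and $u_{i+1}^k$ agree at $x_i$. One of their two values at $x_i$ is $g_i^{k-1}$, and \eqref{update} averages it with the other.
\end{proof}

We use the weak maximum principle in its usual form \cite[Chapter 3]{PW}: a solution of the heat equation in a space-time rectangle is nonnegative if its lower limit is nonnegative at every point of the bottom and of the two lateral sides.

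\begin{lemma}[Comparison]\label{Comp}
Let $w$ solve \eqref{heat} on $[0,b]$, and let $0\le\xi\le b$.
\begin{enumerate}
\item[(a)] We have $\|w(\xi)\|_t\le(1-\xi/b)\|w(0)\|_t+(\xi/b)\|w(b)\|_t$.
\item[(b)] If $\partial_\xi w(0)=0$, then $\|w(\xi)\|_t\le\|w(b)\|_t$.
\item[(c)] If $\partial_\xi w(0)=0$ and $\|w(b)\|_t\le A\,E(\lambda,t)$ for all $t\in(0,T]$, where $A,\lambda\ge0$, then $\|w(0)\|_t\le2A\,E(\lambda+b,t)$ for all $t\in(0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix $t$ and compare $\pm w$ with the right-hand side, which is a steady solution. If $\partial_\xi w(0)=0$, the even extension of $w$ is a solution on $[-b,b]$, and (a) on this interval gives (b). For (c), compare plus and minus the even extension with the solution
\[
A\,E(\lambda+b-\xi,t)+A\,E(\lambda+b+\xi,t),
\]
which is nonnegative, and at least $A\,E(\lambda,t)$ at $\xi=\pm b$. Then set $\xi=0$ and use the monotonicity of $E$ in $t$.
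\end{proof}

A hat denotes the Laplace transform in time, at $s>0$. Put $q:=\sqrt{s/\nu}$ and $\gamma(a):=\cosh(aq)$. A solution of \eqref{heat} satisfies $\partial_{\xi\xi}\hat w=q^2\hat w$, so
\begin{equation}\label{even}
\partial_\xi w(0)=0\quad\Longrightarrow\quad\hat w(\xi)=\gamma(\xi)\,\hat w(0).
\end{equation}

\begin{lemma}[Contraction]\label{Ratio}
If $b>0$ and $0\le a\le b$, then multiplying $\hat f$ by $\gamma(a)/\gamma(b)$ does not increase $\|f\|_t$.
\end{lemma}

\begin{proof}
Let $w$ solve \eqref{heat} on $[0,b]$ with $\partial_\xi w(0)=0$ and $w(b)=f$. By \eqref{even} the product is $\hat w(a)$, and Lemma~\ref{Comp}(b) applies.
\end{proof}

The last lemma is needed only for the wave equation.

\begin{lemma}[Finite speed]\label{Speed}
Let $n\ge0$, and let $w$ solve $\partial_{tt}w=c^2(\partial_{\xi\xi}w-n^2w)$ on $[0,b]$ with $\partial_\xi w(0)=0$. If $w=0$ for $t\le t_0$, then $w(0,t)=0$ for $t\le t_0+b/c$.
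\end{lemma}

\begin{proof}
For $t_0\le t<t_0+b/c$, put $\ell(t)=b-c(t-t_0)$ and
\[
e(t)=\int_0^{\ell(t)}\big(w_t^2+c^2w_\xi^2+c^2n^2w^2\big)\,d\xi .
\]
Integration by parts gives $e'(t)=-c\,[(w_t-cw_\xi)^2+c^2n^2w^2]_{\xi=\ell(t)}\le0$. Since $e(t_0)=0$, we get $e=0$. Hence $w_t(0,t)=0$ for these $t$.
\end{proof}

\section{Proof of main results}\label{S5}

\subsection{Proof of Theorem~\ref{Theat}}\label{S51}

Let $M_k(t):=\max_i\|g_i^k\|_t$. We first bound the reflected sums at distance $h$ from the interfaces.

\begin{proposition}\label{Sweep}
For $k\ge1$, $1\le i\le2m$ and $t>0$, we have $\|v_i^k(h)\|_t\le K\,M_{k-1}(t)$.
\end{proposition}

\begin{proof}
Fix $k$ and $t$, and write $u_j=u_j^k$, $g_j=g_j^{k-1}$, $M=M_{k-1}(t)$ and $\|\cdot\|=\|\cdot\|_t$. By the symmetry $x\mapsto L-x$ we may assume $i\ge p$.

Put $b=h_{i+1}$. We attach a subdomain of this width, with zero data at its far end, to each of the interfaces $x_p,\dots,x_i$ in turn. That is, for $p\le j\le i$, let $z_j$ solve \eqref{heat} on $[0,b]$ with
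\[
\partial_\xi z_j(0)=\partial_xu_j(x_j),\qquad z_j(b)=0,
\]
and form the reflected sum
\[
w_j(\xi):=u_j(x_j-\xi)+z_j(\xi),\qquad 0\le\xi\le\min(h_j,b).
\]
Then $\partial_\xi w_j(0)=0$ and $w_j(0)=g_j+z_j(0)$. By Lemma~\ref{Comp}(b),
\begin{equation}\label{trace}
\|z_j(0)\|\le\|w_j(h)\|+M .
\end{equation}

\emph{The middle subdomain.} Let $a=\min(h_p,b)$ and $W=\|w_p(a)\|$. Lemma~\ref{Comp}(b) gives $\|w_p(h)\|\le W$. Apply Lemma~\ref{Comp}(a) to $u_p$ and to $z_p$, and use \eqref{trace}:
\begin{equation}\label{absorb}
W\le\|u_p(x_p-a)\|+\|z_p(a)\|\le M+\Big(1-\frac ab\Big)(W+M).
\end{equation}
Solving for $W$, and using $b/a=\max(1,b/h_p)\le h_{\max}/h_p$, we obtain
\begin{equation}\label{base}
\|w_p(h)\|\le W\le\Big(\frac{2b}{a}-1\Big)M\le\Big(\frac{2h_{\max}}{h_p}-1\Big)M .
\end{equation}

\emph{From one interface to the next.} Let $\varphi_j=q^{-1}\partial_x\hat u_j(x_j)$. The boundary conditions for $z_j$, and for $u_j$ when $j>p$, give
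\[
\hat z_j(\xi)=-\frac{\sinh((b-\xi)q)}{\gamma(b)}\,\varphi_j,\qquad
\hat u_j(x)=\frac{\gamma(x-x_{j-1})\,\hat g_j-\sinh((x_j-x)q)\,\varphi_{j-1}}{\gamma(h_j)} .
\]
Hence, for $p<j\le i$,
\begin{equation}\label{flux}
\hat z_j(0)=-\tanh(bq)\,\varphi_j,\qquad
\varphi_j=\tanh(h_jq)\,\hat g_j+\frac{\varphi_{j-1}}{\gamma(h_j)} .
\end{equation}
By \eqref{even}, $\hat w_j(h)=\gamma(h)(\hat g_j+\hat z_j(0))$. Insert \eqref{flux} and use the identity $1-\tanh(bq)\tanh(h_jq)=\gamma(b-h_j)/(\gamma(b)\gamma(h_j))$. This yields
\begin{equation}\label{rec}
\hat w_j(h)=\frac{\gamma(h)\gamma(b-h_j)}{\gamma(b)\gamma(h_j)}\,\hat g_j+\frac{\gamma(h)}{\gamma(h_j)}\,\hat z_{j-1}(0).
\end{equation}
The coefficient of $\hat g_j$ equals
\begin{equation}\label{factor}
\frac{\gamma(h)}{\gamma(\min(b,h_j))}\cdot\frac{\gamma(|b-h_j|)}{\gamma(\max(b,h_j))},
\end{equation}
so by Lemma~\ref{Ratio} neither coefficient in \eqref{rec} increases the norm. Together with \eqref{trace}, this gives
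\begin{equation}\label{step}
\|w_j(h)\|\le M+\|z_{j-1}(0)\|\le\|w_{j-1}(h)\|+2M .
\end{equation}

\emph{The actual neighbor.} The difference $u_{i+1}(x_i+\xi)-z_i(\xi)$ solves \eqref{heat} on $[0,b]$, with zero flux at $0$ and value $g_{i+1}$ at $b$. At $\xi=h$ it equals $v_i^k(h)-w_i(h)$. Lemma~\ref{Comp}(b), \eqref{base} and \eqref{step} therefore give
\[
\|v_i^k(h)\|\le\Big(2(i-p)-1+\frac{2h_{\max}}{h_p}\Big)M+\|g_{i+1}\| .
\]
If $i=2m$, then $g_{i+1}=0$ and the right-hand side is $KM$. If $i<2m$, it is at most $(K-1)M$.
\end{proof}

We now show by induction on $k$ that
\begin{equation}\label{final}
M_k(t)\le K^kE(kh,t)\,M_0(T),\qquad 0<t\le T .
\end{equation}
This holds for $k=0$. If it holds for $k-1$, Proposition~\ref{Sweep} gives
\[
\|v_i^k(h)\|_t\le K^kE((k-1)h,t)\,M_0(T),\qquad 0<t\le T.
\]
By Lemma~\ref{Fold} and Lemma~\ref{Comp}(c) with $b=h$,
\[
2\|g_i^k\|_t=\|v_i^k(0)\|_t\le2K^kE(kh,t)\,M_0(T).
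\]
This proves \eqref{final}, and the case $t=T$ is Theorem~\ref{Theat}. \qed

\begin{remark}[Any number of subdomains]
The position of $\Omega_p$ mattered only in the final count. Suppose there are $N\ge2$ subdomains, and the sweep starts in any $\Omega_p$. The same proof gives the theorem with
\[
K=2\max(p-1,N-p)-3+2h_{\max}/h_p .
\]
For $N=2m+2$ and $p=m+1$ this is the estimate stated in \cite{GKM} for an even number of subdomains. The choice $p=1$ is the sequential arrangement called A1 there.
\end{remark}

\begin{remark}[Equal subdomains]
If all $h_j=h$, then $w_p(h)=g_{p-1}$ and $v_i^k(h)=w_i(h)+g_{i+1}$, and \eqref{rec} reads
\[
\hat w_j(h)=\gamma(h)^{-1}\big(\hat g_j+\hat w_{j-1}(h)\big)-\hat g_{j-1}.
\]
Thus $\hat v_i^k(h)$ is a sum of terms $\pm\gamma(h)^{-l}\hat g_j$, two for each $l=0,\dots,i-p$. By $l$ applications of Lemma~\ref{Comp}(c), the multiplier $\gamma(h)^{-l}$ enlarges $\|\cdot\|_t$ by a factor of at most $2^lE(lh,T)$ when $t\le T$. We may therefore replace $K$ by $\sum_{l=0}^{m-1}2^{l+1}E(lh,T)$. This implies the refined estimate for equal subdomains in \cite{GKM}, whose constant is $Q=2E(h,T)+\sum_{l\ge0}2^{l+1}E(lh,T)$.
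\end{remark}

\subsection{Proof of Theorem~\ref{Twave}}\label{S52}

Suppose that all $g_i^{k-1}$ vanish for $t\le t_0$. Taken in the order in which they are solved, the subproblems of step $k$ have zero data up to time $t_0$. By uniqueness, all $u_i^k$ vanish for $t\le t_0$, and so do all $v_i^k$. Lemma~\ref{Fold} and Lemma~\ref{Speed} with $n=0$ show that $g_i^k=\frac12v_i^k(0)$ vanishes for $t\le t_0+h/c$.

Starting from $t_0=0$, we conclude that all $g_i^k$ vanish for $t\le kh/c$. By uniqueness again, so do all $u_i^{k+1}$. \qed

\begin{remark}
This proof does not use which side of an interface carries the Dirichlet condition. It therefore also covers the sequential and red-black arrangements A1 and A2, for which the same behavior was observed numerically in \cite{GKM}.
\end{remark}

\section{DNWR for the wave equation in 2D}\label{S6}

Consider $\partial_{tt}u=c^2\Delta u$ on $(0,L)\times(0,\pi)$, with zero initial and Dirichlet data. The subdomains are the strips $(x_{i-1},x_i)\times(0,\pi)$. The algorithm is \eqref{bc}--\eqref{update}, with traces depending on $(y,t)$ and with $u_i^k=0$ at $y=0,\pi$. We take $g_i^0\in L^2((0,\pi)\times(0,T))$. The following result is proved in \cite{GKM} for $T<kh_{\min}/c$.

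\begin{theorem}[Finite step convergence in 2D]
If $\theta=1/2$ and $T\le kh_{\min}/c$, then the algorithm on strips converges in at most $k+1$ iterations.
\end{theorem}

\begin{proof}
Expand in the functions $\sin(ny)$, $n\ge1$, as in \cite{GKM}. For each $n$, the coefficients follow the one-dimensional iteration \eqref{bc}--\eqref{update} for the equation $\partial_{tt}U=c^2(\partial_{xx}U-n^2U)$. The reduction to smooth data, Lemma~\ref{Fold} and Lemma~\ref{Speed} all apply to this equation. The argument of Section~\ref{S52} thus shows that every coefficient of $g_i^k$ and of $u_i^{k+1}$ vanishes for $t<kh/c$.
\end{proof}

\section{Conclusions}

For $\theta=1/2$, each DNWR update is, up to a factor $1/2$, the boundary value of a zero-flux solution on a layer of width $h_{\min}$. Each iteration therefore makes the error cross such a layer once more. For the wave equation a crossing takes time $h_{\min}/c$, which gives finite step convergence. For the heat equation it advances the argument of $\erfc$ by $h_{\min}/(2\sqrt{\nu T})$. The constant $K$ consists of $2h_{\max}/h_{m+1}-1$ from the middle subdomain, and $2$ from each of the $m-1$ subdomains between the middle and an end subdomain.

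\begin{thebibliography}{99}

\bibitem{BGKL} P.~Birken, M.~J. Gander, N.~Kotarsky and L.-D. Lu, \emph{Dirichlet-Neumann waveform relaxation for heterogeneous heat equations: continuous and time-discrete $L^2$ analysis}, arXiv:2606.29987, 2026.

\bibitem{BjWid} P.~E. Bj{\o}rstad and O.~B. Widlund, \emph{Iterative methods for the solution of elliptic problems on regions partitioned into substructures}, SIAM J. Numer. Anal., 23 (1986), pp.~1097--1120.

\bibitem{CG} B.~Chaudet-Dumas and M.~J. Gander, \emph{Cross-points in the Dirichlet-Neumann method II: a geometrically convergent variant}, arXiv:2307.09204, 2023.

\bibitem{GHN} M.~J. Gander, L.~Halpern and F.~Nataf, \emph{Optimal Schwarz waveform relaxation for the one dimensional wave equation}, SIAM J. Numer. Anal., 41 (2003), pp.~1643--1681.

\bibitem{GKM3} M.~J. Gander, F.~Kwok and B.~C. Mandal, \emph{Dirichlet-Neumann and Neumann-Neumann waveform relaxation for the wave equation}, arXiv:1402.4285, 2014.

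\bibitem{GKM} M.~J. Gander, F.~Kwok and B.~C. Mandal, \emph{Dirichlet-Neumann waveform relaxation method for the 1D and 2D heat and wave equations in multiple subdomains}, arXiv:1507.04011, 2015.

\bibitem{GKM1} M.~J. Gander, F.~Kwok and B.~C. Mandal, \emph{Dirichlet-Neumann and Neumann-Neumann waveform relaxation algorithms for parabolic problems}, Electron. Trans. Numer. Anal., 45 (2016), pp.~424--456.

\bibitem{BIT} M.~J. Gander, F.~Kwok and B.~C. Mandal, \emph{Dirichlet-Neumann waveform relaxation methods for parabolic and hyperbolic problems in multiple subdomains}, BIT, 61 (2021), pp.~173--207.

\bibitem{GanStu} M.~J. Gander and A.~M. Stuart, \emph{Space-time continuous analysis of waveform relaxation for the heat equation}, SIAM J. Sci. Comput., 19 (1998), pp.~2014--2031.

\bibitem{GZ} M.~J. Gander and H.~Zhao, \emph{Overlapping Schwarz waveform relaxation for the heat equation in $n$ dimensions}, BIT, 42 (2002), pp.~779--795.

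\bibitem{Mandal} B.~C. Mandal, \emph{A time-dependent Dirichlet-Neumann method for the heat equation}, arXiv:1311.2827, 2013.

\bibitem{MT} B.~C. Mandal and D.~Tomer, \emph{Dirichlet-Neumann waveform relaxation method for hyperbolic PDE with time delay in multiple subdomains}, arXiv:2609.11120, 2026.

\bibitem{PW} M.~H. Protter and H.~F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.

\bibitem{SM} S.~Sana and B.~C. Mandal, \emph{Dirichlet-Neumann waveform relaxation algorithm for time fractional diffusion equation in heterogeneous media}, arXiv:2301.12909, 2023.

\end{thebibliography}

\end{document}
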